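\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\arabic*)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\depth}{depth}
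\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rees algebras of splice-quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun proved that the levels of the divisorial filtration of a
splice-quotient singularity are generated by monomials. We determine
all relations and syzygies among these monomials: the multigraded Rees
algebra of the filtration is the complete intersection defined by the
homogenized splice diagram equations. Both the generators and the
relations are obtained for all splice type singularities, whatever
their link. Conversely, a good resolution of any normal surface
singularity with rational homology sphere link satisfies the End Curve
Condition as soon as its Rees algebra is Cohen--Macaulay. For
resolutions of splice quotients, finite generation already suffices.
In general it does not, even for Gorenstein singularities with integral
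homology sphere link.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and applications}

Let $X$ be a complex normal surface singularity with rational homology
sphere link, and let $Y$ be its universal abelian cover. A resolution
of $X$ filters the functions on $Y$ by their orders along all the
exceptional curves at once. For the splice-quotient singularities of
Neumann and Wahl \cite{NW}, Braun \cite[Theorem~4.1]{Br} showed that
each level of this \emph{divisorial filtration} is generated by
monomials in the coordinates. N\'emethi \cite{Ne} then computed its
Poincar\'e series. Relations were known for one exceptional curve at a
time: the graded ring at a node is a complete intersection
\cite[Theorem~2.6]{NW}, see also \cite{Ok}.

We study the Rees algebra $R$ of the whole filtration, which is the
ring of sections of all natural line bundles on the resolution.
Braun's theorem provides generators of $R$. We improve it in three
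ways.

First, we find the relations (Theorem~\ref{th:main}). The ring $R$ is
the complete intersection given by the homogenized splice diagram
equations, so every level has an explicit Koszul resolution by monomial
ideals. The theorem, including the generation by monomials, holds for
every splice type singularity. It needs neither the congruence
condition nor equivariant higher order terms, and the link need not be
a rational homology sphere. N\'emethi's formula follows, in this
greater generality, by counting dimensions. For a rational singularity
$R$ is the Cox ring of the resolution, so we obtain the Cox ring of
every resolution of every rational surface singularity. Earlier cases
are the minimal resolutions of du Val singularities \cite{FGL} and of
quotient singularities \cite{DB}; see \cite{HS} for varieties with a
torus action.

Second, we prove a converse (Theorem~\ref{th:char}). For an arbitrary
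analytic structure on $X$ and any good resolution,
\[
\text{End Curve Condition}\iff R\text{ is a complete intersection}
\iff R\text{ is Cohen--Macaulay}.
\]
Even Serre's condition $(S_3)$ is enough. Thus splice quotients have a
purely ring theoretic characterization, in which no curves or
coordinates appear.

Third, we find the exact range of Braun's theorem among the resolutions
of a splice quotient (Theorem~\ref{th:range}). If a good resolution
violates the End Curve Condition, then its filtration is not generated
by the monomials of \emph{any} finite set of functions.

The last two results suggest that finite generation alone might
characterize splice quotients. Section~\ref{sec:example} shows that it
does not.

\subsection{Method of proof}

We add a variable $t_v$ for each exceptional curve and make the
equations homogeneous. This is a usual way to produce a candidate for
a Cox ring, cf.\ \cite{HKL}, and it is close to the embedded
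filtrations of Lemahieu \cite{Le} and Hamm \cite{Ha}. The candidate is
not always the right ring: already for Newton non-degenerate
hypersurfaces, the monomial and the divisorial filtrations can differ
\cite{Si}. In our case it is, because of a dimension estimate on the
tree. If the variables $t_v$ of a set of at least two vertices vanish,
then what remains of the equations has at most one free parameter for
each end of the subtree spanned by that set. Braun's theorem is not
used in this argument.

For the converse, finite generation gives trivializations of natural
line bundles near proper parts of the exceptional divisor. The
Cohen--Macaulay property allows us to extend their restrictions to one
exceptional curve to global sections, which cut out the end curves.
For star-shaped graphs, the Cohen--Macaulay property of the graded ring
of the central curve was studied by Tomari and Watanabe \cite{TW}.

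\section{Notation and setup}\label{sec:setup}

\subsection{Resolutions}

Let $\pi\colon\tX\to X$ be a good resolution of a normal surface
singularity $(X,o)$ with rational homology sphere link. Its graph
$\Gamma$ is a tree of rational curves $E_v$. Put $E=\sum_vE_v$, and
$E_\Delta=\sum_{v\in\Delta}E_v$ for a subgraph $\Delta$. We regard
$\tX$ as a germ along $E$. In any tree, a \emph{node} is a vertex of
valency at least $3$ and an \emph{end} is a vertex of valency $1$.

Let $L=\bigoplus\Z E_v$. Its dual lattice $L'\subset L\otimes\Q$ has
the basis $E_v^*$ with $(E_v^*,E_u)=-\delta_{uv}$. Write $[l]$ for the
class of $l$ in $H=L'/L$, write $l_v$ for the coefficient of $E_v$ in
$l$, and put $\ell_{uv}=(E_u^*)_v=-(E_u^*,E_v^*)$. A rational cycle $l$
is \emph{anti-nef} if $(l,E_v)\le0$ for all $v$.

We use the following standard facts about a connected subgraph $\Delta$.
\begin{enumerate}[label=(F\arabic*)]
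\item\label{F:pos} A non-zero anti-nef cycle of $\Delta$ has only
positive coefficients.
\item\label{F:miss} An effective divisor of degree $0$ on all curves of
$\Delta$ either contains $E_\Delta$ or is disjoint from it.
\item\label{F:pic} On the germ of $\tX$ along $E_\Delta$, the line
bundles with all degrees $0$ form the vector space $H^1(\cO)$. Hence
the Picard group of this germ is torsion free.
\end{enumerate}
The next lemma is a variant of \cite[Lemma~3.2]{NW} and
\cite[Section~5]{Br}.

\begin{lemma}\label{lem:cone}
Every anti-nef cycle satisfies $l\ge(l_v/\ell_{vv})E_v^*$. For
$l=E_u^*$ with $u\neq v$, the support of the difference is exactly the
component of $\Gamma\setminus v$ containing $u$.
\end{lemma}

\begin{proof}
The difference is supported on $\Gamma\setminus v$, and has the same
degrees there as $l$. Apply \ref{F:pos} to each component.
\end{proof}

\subsection{The divisorial filtration and its Rees algebra}
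\label{sec:filtration}

Let $(Y,o)$ be the universal abelian cover and $\cO_Y$ its local ring.
For $f\in\cO_Y$, let $\ord_vf$ be the minimum of $\nu(f)$ over the
finitely many extensions $\nu$ to $Y$ of the vanishing order along
$E_v$. The levels of the \emph{divisorial filtration} are the ideals
\begin{equation}\label{eq:F}
\cF(l)=\{f\in\cO_Y:\ord_vf\ge l_v\text{ for all }v\}.
\end{equation}

We recall their description by line bundles from \cite{Ok} and
\cite[Section~2]{Br}. A non-zero eigenfunction $f$ of the covering
group has a $\Q$-divisor $\dv f=|H|^{-1}\dv(f^{|H|}\circ\pi)$ on $\tX$.
Its exceptional part $\ord f=\sum(\ord_vf)E_v$ is an anti-nef element
of $L'$. The eigenspaces $\cO_{Y,h}$ are indexed by the \emph{class}
$h=[\ord f]\in H$. A line bundle is \emph{natural} if some power of it
is the bundle of an exceptional cycle. For $l\in L'$ there is a unique
natural bundle $\cO(-l)$ with degrees $-(l,E_v)$, and
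\[
R_l\coloneqq\cF(l)\cap\cO_{Y,[l]}=H^0(\tX,\cO(-l)).
\]
Any non-zero $f\in\cO_{Y,[l]}$ is a meromorphic section of $\cO(-l)$,
with divisor $\dv f-l$. We abbreviate $\cN_v=\cO(-E_v^*)$.
Lemma~\ref{lem:cone} gives
\begin{equation}\label{eq:ray}
H^0(\tX,\cN_v^m)=\{f\in\cO_{Y,[mE_v^*]}:\ord_vf\ge m\ell_{vv}\}.
\end{equation}

\begin{definition}
The \emph{Rees algebra} of the resolution is $R=\bigoplus_{l\in L'}R_l$.
The element $1\in R_{-E_v}$ is denoted by $t_v$. The \emph{graded ring
at $v$} is
\[
G_v=\bigoplus_{k\in|H|^{-1}\N}
\{f\in\cO_Y:\ord_vf\ge k\}\big/\{f\in\cO_Y:\ord_vf>k\}.
\]
\end{definition}

The ring $G_v$ depends only on the valuation of $E_v$, so it does not
change under blowups. The ring $R$ is a domain with a unique maximal
homogeneous ideal. We call $R$ a complete intersection,
Cohen--Macaulay, or $(S_3)$ if it is Noetherian and its localization at
this ideal has that property. Recall that $(S_3)$ requires
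$\depth\ge\min(3,\dim)$ at every prime.

\subsection{End curves}

An \emph{end curve} of $E_v$ is a divisor of a section of $\cN_v$ that
contains no exceptional curve. It is a smooth curve crossing $E$
transversally at one point, which lies on $E_v$. The resolution
satisfies the \emph{End Curve Condition} if every end of $\Gamma$ has
an end curve. On a rational singularity all line bundles are natural,
so the condition always holds. It is preserved by blowing down to
another good resolution, but not always by blowing up
\cite[Section~2.3]{Br}.

By \cite[Theorem~7.2]{NW} and the End Curve Theorem \cite{NW2}, a
singularity is a \emph{splice quotient} exactly when one of its good
resolutions satisfies the End Curve Condition. Equivalently, the
minimal good resolution does.

\section{Definition of splice systems}

We isolate the properties of splice diagram equations that the proof
needs.

\subsection{Degrees and equations}

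Let $T$ be a tree with at least $3$ vertices. Let $W$ be its set of
ends, $V$ the set of the other vertices, and $\delta_v$ the valency of
$v$ in $T$. The \emph{branches} of $v$ are the components of
$T\setminus v$. Give each $w\in W$ a variable $z_w$ with a multidegree
$\deg z_w\in\Q_{>0}^V$. The coordinates of $\deg$ are written $\deg_v$.

\begin{definition}\label{def:system}
A \emph{splice system} consists of a vector $d_v\in\Q^V$ and convergent
series
\begin{equation}\label{eq:splice}
F_{v,i}=\sum_Ca_{v,i,C}M_{v,C}+H_{v,i},\qquad 1\le i\le\delta_v-2,
\end{equation}
for each node $v$ of $T$, where $C$ runs over the branches of $v$, such
that:
\begin{enumerate}[label=(\alph*)]
\item\label{A:minors} all maximal minors of the matrix
$(a_{v,i,C})_{i,C}$ are non-zero;
\item\label{A:mon} $M_{v,C}$ is a non-constant monomial in the
variables of $C$, and $\deg M_{v,C}-d_v$ is an element of $\N^V$ with
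support exactly $C\cap V$;
\item\label{A:high} every monomial of $H_{v,i}$ has its degree in
$d_v+\Z_{>0}^V$.
\end{enumerate}
\end{definition}

There are $|W|-2$ equations. Let $Y\subset(\C^W,0)$ be the germ they
define. Let $\Lambda$ be the group generated by $\Z^V$ and the vectors
$\deg z_w$, and let $e_v$ be the standard basis of $\Z^V$. The ring
$\cO_Y$ is graded by the finite group $\Lambda/\Z^V$; equivalently, the
dual group acts diagonally on $Y$. Put
\begin{equation}\label{eq:growth}
\|z\|_v=\max_w|z_w|^{1/\deg_vz_w},\qquad
\ord_vf=\sup\{k:|f|=O(\|z\|_v^k)\text{ on }Y\}.
\end{equation}
For normal $Y$, this is the least vanishing order of $f$ along the
exceptional curves of the normalized blowup with weights $\deg_v$, each
scaled so that $\|z\|_v$ has order $1$. As $\ord_v$ is invariant under
the finite group, the order of a function is the minimum of the orders
of its eigencomponents. Define $\cF(l)$ for $l\in\Q^V$ by
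\eqref{eq:F}, and put $R_l=\cF(l)\cap\cO_{Y,[l]}$ and
$R=\bigoplus_{l\in\Lambda}R_l$.

\subsection{Splice quotients}\label{sec:sq}

Let $\pi$ satisfy the End Curve Condition. Add to $\Gamma$ finitely
many disjoint end curves, so that in the resulting tree $T$ every
exceptional curve has valency at least $2$. Then $V$ is the vertex set
of $\Gamma$, and we identify $e_v$ with $E_v$. For an end curve $w$ of
$E_u$, let $z_w\in R_{E_u^*}$ be a section defining it, and put
$\deg z_w=E_u^*$.

The End Curve Theorem, in the form of \cite[Theorem~4.2]{Br} (see also
\cite{NW2,Ok2}), says that the $z_w$ embed the universal abelian cover
in $\C^W$, and that its ideal is generated by series \eqref{eq:splice}
of the following kind. They satisfy \ref{A:minors}. The monomial
$M_{v,C}$ uses only variables of $C$, and $\deg M_{v,C}-E_v^*$ is an
effective integral cycle supported in $C$. The monomials of $H_{v,i}$
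have class $[E_v^*]$ and $v$-degree greater than $\ell_{vv}$.

By Lemma~\ref{lem:cone}, this is a splice system with $d_v=E_v^*$. We
have $\Lambda=L'$, because all eigenspaces of $\cO_Y$ are non-zero.

The two definitions of $\ord_v$ agree. Indeed, for sufficiently
divisible $m$, the power of $z_w$ of $v$-degree $m\ell_{vv}$ is a
section of $\cN_v^m$. By Lemma~\ref{lem:cone}, its divisor is supported
on the branch of $v$ containing $w$. There are at least two branches,
so these sections have no common zero. Hence an eigenfunction satisfies
$|f|=O(\|z\|_v^k)$ if and only if $\ord f\ge(k/\ell_{vv})E_v^*$. By the
same lemma, this means that its order along $E_v$ is at least $k$. So
$\cF$ and $R$ are those of Section~\ref{sec:filtration}.

\subsection{Splice type singularities}\label{sec:st}

Take a splice diagram with positive edge determinants satisfying the
semigroup condition, and any splice diagram equations for it, in the
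sense of \cite[Section~2]{NW}. They define a normal surface singularity
$Y$ \cite[Theorem~2.6]{NW}. Let $\lambda_{xy}$ be the linking numbers
of the diagram, with $\lambda_{vv}$ the product of the weights at $v$.
For nodes $u,v$, put $\deg_uz_w=\lambda_{uw}$ and
$(d_v)_u=\lambda_{uv}$. By \cite[Lemma~3.2]{NW}, the $u$-degree of
$M_{v,C}$ equals $\lambda_{uv}$ if $u\notin C$ and is larger if
$u\in C$, and the monomials of $H_{v,i}$ have $u$-degree larger than
$\lambda_{uv}$. So we have a splice system with $\Lambda=\Z^V$.

We may also insert finitely many vertices on the edges. For an end $x$,
let $\deg_x$ denote the exponent of $z_x$ and put $(d_v)_x=0$. For a new
vertex $u$ on an original edge $xy$, choose positive integers $a,b$ and
put
\[
\deg_u=a\deg_x+b\deg_y,\qquad(d_v)_u=a(d_v)_x+b(d_v)_y.
\]
Condition \ref{A:high} persists, since $x$ or $y$ is a node. So does
\ref{A:mon}. Indeed, if $u\notin C$, then $x,y\notin C$. If $u\in C$,
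then one of $x,y$ is either a node in $C$ or the only end of $T$ in $C$.

\subsection{Homogenization}\label{sec:hom}

Given a splice system, take new variables $t_v$ of degree $-e_v$ for
$v\in V$. Let $P=\bigoplus_{l\in\Lambda}P_l$ be the subring of
$\C\{t,z\}$ spanned by the homogeneous series. Thus $P_l$ consists of
the series
\[
\sum_\alpha c_\alpha\,t^{\deg z^\alpha-l}z^\alpha,
\]
where $\sum c_\alpha z^\alpha$ converges and has only monomials with
degree in $l+\N^V$. Let $\tF_{v,i}\in P_{d_v}$ be the element that
becomes $F_{v,i}$ at $t=1$. For example, on the minimal good resolution
of $z_1^2+z_2^3+z_3^7=0$ one gets $t_1z_1^2+t_2z_2^3+t_3z_3^7$.

The ring $P_0$ is the ring of invariants of a finite group in
$\C\{z\}$, so it is Noetherian and local. By Dickson's lemma, each
$P_l$ is generated over $P_0$ by monomials. Hence $P=P_0[t,z]$ is
Noetherian, and $\mathfrak n=(t,z)$ is its only maximal homogeneous
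ideal. Only finitely many $z^\alpha$ have a given $v$-degree, so
$P/t_vP$ is the \emph{polynomial} ring in the variables other than
$t_v$. In particular, $P_{\mathfrak n}$ is regular.

\section{Main results}

For $l\in\Q^V$, let $I(l)\subset\C\{z\}$ be the ideal generated by the
monomials of degree at least $l$.

\begin{theorem}\label{th:main}
For every splice system, and so for all splice quotients and all splice
type singularities, the following hold.
\begin{enumerate}
\item\label{it:ci} The $\tF_{v,i}$ form a regular sequence in $P$, and
putting $t=1$ in each degree gives an isomorphism
\[
P/(\tF_{v,i})\simeq R.
\]
\item\label{it:koszul} Every level $\cF(l)$ is generated by the
monomials of degree at least $l$. Moreover, the Koszul complex of the
$F_{v,i}$ restricts to an exact sequence
\[
\dots\to\bigoplus_{\{(u,j),(v,i)\}}I(l-d_u-d_v)\to
\bigoplus_{(v,i)}I(l-d_v)\to I(l)\to\cF(l)\to0 .
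\]
\end{enumerate}
\end{theorem}

The first corollary is N\'emethi's formula \cite{Ne} when $Y$ is the
universal abelian cover of a splice quotient. Put $e_J=\sum_{v\in J}e_v$.

\begin{corollary}\label{cor:series}
For every splice system,
\[
\sum_{l\in\Lambda}\sum_{J\subseteq V}(-1)^{|J|+1}
\dim(R_l/R_{l+e_J})\,x^l=
\frac{\prod_{v\text{ node}}(1-x^{d_v})^{\delta_v-2}}
{\prod_{w\in W}(1-x^{\deg z_w})}.
\]
\end{corollary}

\begin{corollary}\label{cor:closure}
On a splice type singularity, the integral closure of a monomial ideal
of finite colength is a monomial ideal.
\end{corollary}

The next theorem assumes nothing about the analytic structure.

\begin{theorem}\label{th:char}
For a good resolution of a normal surface singularity with rational
homology sphere link, the following are equivalent.
\begin{enumerate}
\item\label{c:ecc} The End Curve Condition holds.
\item\label{c:ci} $R$ is a complete intersection.
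\item\label{c:cm} $R$ is Cohen--Macaulay.
\item\label{c:s3} $R$ is $(S_3)$.
\item\label{c:gr} All the rings $G_v$ are finitely generated, and those
at the nodes of $\Gamma$ are Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Call the divisorial filtration \emph{finitely generated} if there is a
finite set of functions on $Y$ such that every level is generated, as
an ideal, by monomials in them.

\begin{theorem}\label{th:range}
A good resolution of a splice-quotient singularity has a finitely
generated divisorial filtration if and only if it satisfies the End
Curve Condition.
\end{theorem}

\begin{theorem}\label{th:example}
There is a Gorenstein normal surface singularity with link
$\Sigma(2,3,7,43)$ which is not a splice quotient, although the
divisorial filtration of its minimal good resolution is finitely
generated.
\end{theorem}

\begin{remark}
The ring $R$ is always normal: it is the ring of invariants of
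$\bigoplus_{l\in L'}\cF(l)$, which is cut out of the group ring
$\cO_Y[L']$ by valuations. In Theorem~\ref{th:example} it is also
Noetherian, by Proposition~\ref{prop:fg}. Thus $(S_3)$ cannot be
weakened to $(S_2)$ in Theorem~\ref{th:char}.
\end{remark}

Theorem~\ref{th:main} and its corollaries are proved in
Section~\ref{sec:relations}, Theorems~\ref{th:char} and~\ref{th:range}
in Section~\ref{sec:char}, and Theorem~\ref{th:example} in
Section~\ref{sec:example}.

\section{Leading forms}

Fix a splice system and a non-empty set $A\subseteq V$. Substitute
$t_u=0$ for $u\in A$ and $t_u=1$ for $u\notin A$ in the $\tF_{v,i}$. By
\ref{A:mon} and \ref{A:high}, the resulting equations are
\begin{equation}\label{eq:YA}
\sum_{C\colon C\cap A=\emptyset}a_{v,i,C}M_{v,C}=0.
\end{equation}
Let $Y_A\subseteq\C^W$ be their zero set. For a branch $C$ of a vertex
$v\in V$, the equations of $Y_{\{v\}}$ at the nodes in $C$ involve only
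the variables of $C$. Let $B_C$ be their zero set in the space of these
variables.

The first lemma is essentially \cite[Theorem~3.1]{NW}. We prove it in
our setting for completeness.

\begin{lemma}\label{lem:curve}
The set $B_C$ is a curve. At each of its non-zero points, all
coordinates are non-zero and the differentials of its equations are
independent. A non-constant monomial in the variables of $C$ gives a
finite map $B_C\to\C$, which vanishes only at $0$ and is a local
isomorphism elsewhere.
\end{lemma}

\begin{proof}
We use induction on the size of $C$. Let $u\in C$ be the neighbour of
$v$, and let $C_1,\dots,C_r$ be the branches of $u$ inside $C$. If
$r=0$ then $B_C=\C$, and if $r=1$ then $B_C=B_{C_1}$. If $r\ge2$, then
$B_C$ is the preimage under
\[
(M_{u,C_1},\dots,M_{u,C_r})\colon B_{C_1}\times\dots\times B_{C_r}\to\C^r
\]
of the subspace defined by $r-1$ linear equations. By \ref{A:minors},
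this subspace is a line lying in no coordinate hyperplane. The first
two assertions now follow from the induction hypothesis.

The equations of $B_C$ are homogeneous for the positive weights
$\deg_v$. Hence $B_C$ is a finite union of curves
$s\mapsto(c_ws^{k_w})_w$ with $c_w\ne0$ and $k_w>0$. On each of them a
non-constant monomial has the form $cs^k$ with $c\neq0$ and $k>0$. This
gives the last assertion.
\end{proof}

The second part of the next lemma is the estimate that lets us treat
all the vertices simultaneously.

\begin{lemma}[Main Lemma]\label{lem:strata}\leavevmode
\begin{enumerate}
\item\label{it:one} At the points of $Y_{\{v\}}\cap(\C^*)^W$, the
$|W|-2$ equations have independent differentials. The rest of
$Y_{\{v\}}$ has dimension at most $1$.
\item\label{it:many} If $|A|\ge2$, then $\dim Y_A\le|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:one} If $\delta_v=2$, then $Y_{\{v\}}$ is the product of the
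curves of the two branches, and Lemma~\ref{lem:curve} applies. If $v$
is a node, then $Y_{\{v\}}$ is the preimage of a plane under the finite
map $(M_{v,C})_C\colon\prod_CB_C\to\C^{\delta_v}$. This map is a local
isomorphism at the points of the torus. The other points go to the
coordinate hyperplanes, which meet the plane in lines by
\ref{A:minors}.

\ref{it:many} Let $K$ be the smallest subtree containing $A$. Its ends
belong to $A$. We consider two kinds of branches.

Let $v$ be an end of $K$, let $v'$ be its neighbour in $K$, and let $C$
be the branch of $v'$ containing $v$. At every node in $C$, the only
branch meeting $A$ is the one containing $v'$. So the equations
\eqref{eq:YA} at these nodes confine the variables of $C$ to the curve
$B_C$.

Next let $v$ be a vertex of $K$ which is not an end of $K$, and let $C$
be a branch of $v$ disjoint from $A$. Again the variables of $C$ are
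confined to $B_C$. At least two branches of $v$ meet $A$. Hence $v$ is
a node, and at most $\delta_v-2$ monomials occur in its $\delta_v-2$
equations. By \ref{A:minors}, they all vanish on $Y_A$. In particular
$M_{v,C}=0$, so all variables of $C$ vanish by Lemma~\ref{lem:curve}.

Every element of $W$ lies in a branch of one of these two kinds. Thus
$Y_A$ embeds in a product of curves, one for each end of $K$.
\end{proof}

\section{Generators and relations}\label{sec:relations}

\subsection{Proof of Theorem~\ref{th:main}}

Put $n=|V|$ and $\overline P=P/(\tF_{u,i})$. A monomial $z^\alpha$ has
$\ord_v z^\alpha\ge\deg_vz^\alpha$, so putting $t=1$ defines a graded
homomorphism $\overline P\to R$. We first study the divisors $t_v=0$,
and then show that this homomorphism is bijective.

\emph{The divisor $t_v=0$.}
By Section~\ref{sec:hom}, the ring $\overline P/t_v\overline P$ is the
coordinate ring of a scheme $\cZ_v$, defined by $|W|-2$ polynomials in
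an affine space of dimension $n-1+|W|$. So every component of $\cZ_v$
has dimension at least $n+1$.

Stratify $\cZ_v$ by the set $A=\{u:t_u=0\}$, which contains $v$. The
torus $\Hom(\Lambda,\C^*)$ acts on $\cZ_v$ and can rescale the $t_u$
arbitrarily. Hence the stratum of $A$ has dimension $n-|A|+\dim Y_A$.
By Lemma~\ref{lem:strata}\ref{it:many}, this is at most $n$ unless
$A=\{v\}$.

Call a point of $\cZ_v$ \emph{good} if $t_u=1$ for all $u\ne v$ and no
$z_w$ vanishes. By Lemma~\ref{lem:strata}\ref{it:one}, the scheme
$\cZ_v$ is smooth of dimension $n+1$ at the good points, and the
complement of their torus translates has dimension at most $n$. So
these translates are dense, and $\cZ_v$ is a generically smooth
complete intersection. In particular, it is reduced. We conclude:
\begin{equation}\label{eq:test}
\text{a homogeneous element of $\overline P$ vanishing at all good
points lies in $t_v\overline P$.}
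\end{equation}

We have also shown that $t_v$ followed by the $\tF_{u,i}$ is a regular
sequence in $P_{\mathfrak n}$. It stays regular if $t_v$ is moved to
the end. It is then regular in $P$ too, since a graded module whose
localization at $\mathfrak n$ vanishes is zero. Thus the $\tF_{u,i}$
form a regular sequence, and no $t_v$ is a zero divisor in
$\overline P$.

\emph{Injectivity.}
Let $g\in P_l$ satisfy $g(1,z)=\sum b_{u,i}F_{u,i}$ in $\C\{z\}$. By
taking eigencomponents, we may assume that $b_{u,i}$ has class
$[l-d_u]$. For large $\beta\in\N^V$, each $b_{u,i}$ comes from
$P_{l-d_u-\beta}$, so $t^\beta g\in(\tF_{u,i})$. Since $t^\beta$ is not
a zero divisor, $g=0$ in $\overline P$.

\emph{Surjectivity.}
Let $f\in R_l$. It is the image of some $g\in P_m$ with $m\in l-\N^V$;
any such $m\le0$ will do. Choose $m$ maximal, and suppose that
$m_v<l_v$ for some $v$.

Let $t(\tau)$ be the vector with $t_v=\tau$ and all other coordinates
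$1$, and let $(t(0),a)$ be a good point. The weights $\deg_vz_w$ are
positive, so after the substitution $t=t(\tau)$ each element of $P$
converges near $(\tau,z)=(0,a)$. By
Lemma~\ref{lem:strata}\ref{it:one} and the implicit function theorem,
there is a holomorphic arc $a(\tau)$ with $a(0)=a$ on which all
$\tF_{u,i}(t(\tau),a(\tau))$ vanish. For small real $\tau>0$, the point
\[
y(\tau)=\bigl(\tau^{\deg_vz_w}a_w(\tau)\bigr)_w
\]
therefore lies on $Y$. The ratio $\|y(\tau)\|_v/\tau$ has a positive
limit, and
\[
f(y(\tau))=\tau^{m_v}g(t(\tau),a(\tau)).
\]
As $\ord_vf>m_v$, we get $g(t(0),a)=0$. By \eqref{eq:test}, we have
$g\in t_v\overline P$. So $f$ is the image of an element of
$P_{m+e_v}$, contrary to the choice of $m$. Hence $m=l$, which
completes the proof of \ref{it:ci}.

For \ref{it:koszul}, decompose the complex by classes. Given
$h\in\Lambda/\Z^V$, let $l'$ be the least element of class $h$ with
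$l'\ge l$. The part of class $h$ is the degree $l'$ part of the Koszul
resolution of $R$ over $P$, so it is exact. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
Fix $u\in V$. Pairing $J$ with $J\cup\{u\}$ shows that the coefficient
of $x^l$ on the left is
\[
\sum_{J\not\ni u}(-1)^{|J|}\dim(R/t_uR)_{l+e_J}.
\]
By inclusion and exclusion, the same sum for the polynomial ring
$P/t_uP$ counts the monomials $z^\alpha$ of degree $l$. Its generating
series is $\prod_w(1-x^{\deg z_w})^{-1}$. The ring $R/t_uR$ is the
quotient of $P/t_uP$ by the regular sequence of the $\tF_{v,i}$, and
each of these multiplies the series by $1-x^{d_v}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
Let $\mathfrak a$ be the ideal. Its integral closure
$\overline{\mathfrak a}$ is defined by inequalities
$\nu(f)\ge\nu(\mathfrak a)$ for finitely many divisorial valuations
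$\nu$ centred at the origin. The vectors $(\nu(z_w))_w$ lie in the local
tropicalization of $Y$, which is the cone over the splice diagram
\cite[Theorem~1.2]{CPS}. This means that, after inserting vertices as
in Section~\ref{sec:st}, each of them is proportional to
$(\deg_vz_w)_w$ for some $v\in V$.

Let $l_v$ be the least $v$-degree of the monomial generators of
$\mathfrak a$. An element of $\overline{\mathfrak a}$ is bounded on $Y$
by a constant times the largest absolute value of these generators.
Hence $\overline{\mathfrak a}\subseteq\cF(l)$. By
Theorem~\ref{th:main}, the ideal $\cF(l)$ is generated by monomials of
degree at least $l$, and these satisfy the inequalities defining
$\overline{\mathfrak a}$. So $\overline{\mathfrak a}=\cF(l)$.
\end{proof}

\section{Finite generation}

We return to an arbitrary resolution as in Section~\ref{sec:setup}. The
connection between finite generation and semiample line bundles is
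classical; see \cite{Za,Go,CHR}. We prove the version that we need.

Suppose that $\cN_v$ is trivial near $E-E_v$. Let
$\rho\colon\tX\to X_v$ contract the connected components of $E-E_v$ to
normal points. Then $\cN_v=\rho^*\overline{\cN}$ for a line bundle
$\overline{\cN}$ on $X_v$. It has positive degree on the only
exceptional curve of $X_v\to X$, so it is relatively ample. In
particular, all high powers of $\cN_v$ are globally generated.

\begin{lemma}\label{lem:trivial}
If $G_v$ is finitely generated, then $\cN_v$ is trivial near $E-E_v$.
\end{lemma}

\begin{proof}
Choose eigenfunctions $f_1,\dots,f_r$ of positive order whose leading
forms generate $G_v$. Put $\mathfrak a_k=\{f:\ord_vf\ge k\}$, and let
$\mathfrak b_k$ be the ideal generated by the monomials in the $f_j$
that lie in $\mathfrak a_k$. Then
$\mathfrak a_k\subseteq\mathfrak b_k+\mathfrak a_{k'}$ for all $k'$. By
Lemma~\ref{lem:cone}, we have
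$\mathfrak a_{k'}=\cF((k'/\ell_{vv})E_v^*)$. The divisorial filtration
defines the same topology as the maximal ideal (see for instance
\cite[Section~8.2]{Br}), so Krull's intersection theorem gives
$\mathfrak a_k=\mathfrak b_k$.

Fix $u\ne v$ and put $c=\min_j\ord_uf_j/\ord_vf_j$. By the above,
$\ord_uf\ge c\ord_vf$ for all $f$. For rational $\varepsilon>0$, the
negative of $E_v^*+\varepsilon\sum_xE_x^*$ is relatively ample, so a
multiple of this cycle has the form $\ord f$. Letting $\varepsilon\to0$
gives $c\le\ell_{uv}/\ell_{vv}$, and Lemma~\ref{lem:cone} gives equality.

Take $f_j$ attaining the minimum. By \eqref{eq:ray}, a power of $f_j$
is a section of some $\cN_v^m$ with $m>0$ that does not vanish
identically on $E_u$. By \ref{F:miss}, it has no zero on the connected
component of $E-E_v$ containing $E_u$. By \ref{F:pic}, the bundle
$\cN_v$ is trivial near this component.
\end{proof}

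\begin{proposition}\label{prop:fg}
The following are equivalent.
\begin{enumerate}
\item\label{g:filt} The divisorial filtration is finitely generated.
\item\label{g:noeth} $R$ is Noetherian.
\item\label{g:gr} Every $G_v$ is finitely generated.
\item\label{g:triv} Every $\cN_v$ is trivial near $E-E_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $R_l\to(G_v)_{l_v}$ make $G_v$ a quotient of $R$, so
\ref{g:noeth} implies \ref{g:gr}.

Assume \ref{g:filt}, with non-zero generators $f_1,\dots,f_r$. The
pairs $(\alpha,k)\in\N^r\times|H|^{-1}\N$ with $\ord_vf^\alpha\ge k$
are defined by finitely many linear inequalities, one for each
valuation over $E_v$. By Gordan's lemma they form a finitely generated
monoid. The map sending $(\alpha,k)$ to the class of $f^\alpha$ in
$(G_v)_k$ is multiplicative. Its image spans $G_v$, since each
eigenfunction $f$ lies in the level $\cF(\ord f)$. This proves
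\ref{g:gr}.

By Lemma~\ref{lem:trivial}, \ref{g:gr} implies \ref{g:triv}.

Finally, assume \ref{g:triv}. All $\cN_v$ are then semiample. By the
relative form of Zariski's theorem on semiample bundles \cite{Za}, the
$\cO_X$-algebra
\[
\bigoplus_{k_v\ge0}H^0\Bigl(\tX,\bigotimes_v\cN_v^{k_v}\Bigr)
=\bigoplus_{l\text{ anti-nef}}R_l
\]
is finitely generated. A non-zero $f\in R_l$ is the product of
$t^{\ord f-l}$ and an element of anti-nef degree. So $R$ is a finitely
generated $\cO_X$-algebra, which gives \ref{g:noeth}. Every eigenspace
of a level is some $R_l$, so homogeneous generators of $R$, regarded as
functions on $Y$, give \ref{g:filt}.
\end{proof}

\section{Extension of sections}

Let $\cL$ be a line bundle on $\tX$. We call
$\sigma\in H^0(E_v,\cL|_{E_v})$ \emph{extendable along the branches}
if, for every component $\Delta$ of $\Gamma\setminus v$, the germ of
$\sigma$ at the point $E_v\cap E_\Delta$ is the restriction of a
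section of $\cL$ defined near $E_\Delta$.

\begin{lemma}\label{lem:lift}
Let $G_v$ be finitely generated.
\begin{enumerate}
\item\label{it:dim} The dimension of $G_v$ is $2$.
\item\label{it:lift} Assume that $G_v$ is Cohen--Macaulay. Let
$\cL=\cO(-l)$, and let $\sigma\ne0$ be a section of $\cL|_{E_v}$ that
is extendable along the branches. Then there is $s\in\cO_{Y,[l]}$ with
$\ord_vs=l_v$ which, as a meromorphic section of $\cL$, restricts to
$\sigma$ on $E_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trivial}, we have the contraction $\rho$ and the
ample bundle $\overline{\cN}$. Take $m$ large, and choose sections
$f,g$ of $\cN_v^m$ with no common zero on $E_v$. They then have no
common zero at all. A bar over a function denotes its leading form in
$G_v$.

\ref{it:dim} The Koszul complex of $f,g$ on $X_v$ and Serre's vanishing
theorem give
\[
R_{jmE_v^*}=f\,R_{(j-1)mE_v^*}+g\,R_{(j-1)mE_v^*}
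\qquad\text{for large }j.
\]
By \eqref{eq:ray}, every eigenfunction of positive order has a power
that lies in such a space and has order exactly $jm\ell_{vv}$ along
$E_v$. So its leading form is nilpotent modulo $(\bar f,\bar g)$. The
restrictions of $f$ and $g$ to $E_v$ are not proportional, so $\bar f$
and $\bar g$ are algebraically independent. Hence they form a
homogeneous system of parameters of $G_v$.

\ref{it:lift} Let $\mathcal Q$ be the image of
$\rho_*\cL\to\rho_*(\cL|_{E_v})$, so that
\[
0\to\rho_*(\cL(-E_v))\to\rho_*\cL\to\mathcal Q\to0
\]
is exact. The hypothesis on $\sigma$ says that
$\sigma\in H^0(\mathcal Q)$. Since $m$ is large, we have
$H^1(\rho_*(\cL(-E_v))\otimes\overline{\cN}^m)=0$. Therefore $f\sigma$
and $g\sigma$ are the restrictions of sections $a,b\in R_{l+mE_v^*}$.
The section $ga-fb$ vanishes on $E_v$, that is,
$\bar g\bar a=\bar f\bar b$. In the Cohen--Macaulay ring $G_v$ the
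parameters $\bar f,\bar g$ form a regular sequence. So
$\bar a=\bar f\bar s$, where $\bar s$ can be taken of degree $l_v$ and
class $[l]$. An eigenfunction $s$ representing it satisfies
$fs|_{E_v}=f\sigma$, as required.
\end{proof}

The section $s$ may have poles on the other exceptional curves. We will
exclude them separately in each application.

\begin{lemma}\label{lem:depth}
If $R$ is $(S_3)$, then every $G_v$ is finitely generated and
Cohen--Macaulay.
\end{lemma}

\begin{proof}
Finite generation follows from Proposition~\ref{prop:fg}. Put
$Q=(R/t_vR)[t_u^{-1}:u\ne v]$. Its part $Q_l$ is the eigenspace of
class $[l]$ in $(G_v)_{l_v}$. Map it to the Laurent polynomial ring
$Q'=G_v[s_u^{\pm1}:u\neq v]$ by
\[
\bar f\mapsto\bar f\prod_{u\ne v}s_u^{-|H|l_u}.
\]
This identifies $Q'$ with $Q[s_u:u\ne v]/(s_u^{|H|}-t_u)$, a finite
\'etale extension of $Q$.

The elements of positive degree in $G_v$ generate a prime of $Q'$. Its
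preimage $\mathfrak p\subset R$ is homogeneous, so it lies in the
maximal homogeneous ideal. The flat maps $Q\to Q'\leftarrow G_v$ show
that $R_{\mathfrak p}/t_vR_{\mathfrak p}$ has the same dimension and
depth as $G_v$ at its irrelevant ideal. Hence $\dim R_{\mathfrak p}=3$,
and $(S_3)$ gives $\depth G_v=\depth R_{\mathfrak p}-1=2$.
\end{proof}

\section{Algebraic characterization of splice-quotient singularities}
\label{sec:char}

In Theorem~\ref{th:char}, condition \ref{c:ecc} implies \ref{c:ci} by
Section~\ref{sec:sq} and Theorem~\ref{th:main}. The implications
\ref{c:ci}$\Rightarrow$\ref{c:cm}$\Rightarrow$\ref{c:s3} are clear, and
\ref{c:s3} implies \ref{c:gr} by Lemma~\ref{lem:depth}. That lemma also
shows that under the End Curve Condition \emph{all} the $G_v$ are
Cohen--Macaulay. We use this to prove Theorem~\ref{th:range}, which in
turn reduces the remaining implication to the minimal good resolution.

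\subsection{Blowups}

\begin{proof}[Proof of Theorem~\ref{th:range}]
The End Curve Condition gives finite generation by
Theorem~\ref{th:main}. For the converse, we may assume that $X$ is not
rational. The given resolution arises by point blowups from the minimal
good one, which satisfies the End Curve Condition. By
Proposition~\ref{prop:fg}, the graded ring of every curve created on
the way is finitely generated.

So let $\tX$ satisfy the End Curve Condition. Let $\beta$ be the blowup
of a point $p\in E$, with new curve $E_u$, and assume that $G_u$ is
finitely generated. It suffices to show that the blowup satisfies the
End Curve Condition. The strict transform of an end curve is an end
curve, since its line bundle is still natural. If $p$ is a double point
of $E$, there is no new end and we are done. Otherwise $p$ lies on a
single curve $E_v$, the only new end is $u$, and we need an end curve
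of $E_v$ through $p$.

By Lemma~\ref{lem:trivial}, the bundle $\cN_u=(\beta^*\cN_v)(-E_u)$ is
trivial near the strict transform of $E$. So $\beta^*\cN_v$ has a
section on such a neighbourhood with divisor cut out by $E_u$. Its
restriction to the strict transform of $E_v$ is a section $\sigma$ of
$\cN_v|_{E_v}$ whose only zero is a simple zero at $p$. Since $\beta$
is an isomorphism over a neighbourhood of $E-E_v$, the section $\sigma$
is extendable along the branches.

As $G_v$ is Cohen--Macaulay, Lemma~\ref{lem:lift} extends $\sigma$ to a
meromorphic section $s$ of $\cN_v$, which is holomorphic by
\eqref{eq:ray}. The divisor of $s$ meets $E_v$ only at $p$, so by
\ref{F:miss} it contains no exceptional curve. It is the required end
curve.
\end{proof}

\subsection{The minimal good resolution}

\begin{proof}[End of the proof of Theorem~\ref{th:char}]
Assume \ref{c:gr}. The filtration is finitely generated by
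Proposition~\ref{prop:fg}. So by Theorem~\ref{th:range}, it is enough
to show that $X$ is a splice quotient. We may assume that $X$ is not
rational. Nodes remain nodes under blowups, so \ref{c:gr} also holds on
the minimal good resolution, and from now on we work there. Its graph
has a node, and all vertices of valency at most $2$ have
self-intersection at most $-2$.

Let $w$ be an end, $v$ the node nearest to it, and $\Delta$ the
component of $\Gamma\setminus v$ containing $w$. It is a chain. Let $p$
be the point $E_v\cap E_\Delta$. By Lemma~\ref{lem:trivial}, the bundle
$\cN_w$ has a nowhere vanishing section near $E-E_w$. Let $\sigma$ be
its restriction to $E_v$.

We check that $\sigma$ is extendable along the branches. Only $\Delta$
needs an argument. A chain is a rational graph, and $\cN_w$ and
$\cO(-E_\Delta)$ have non-negative degrees on $\Delta$. So both bundles
are globally generated near $E_\Delta$ \cite[Theorem~12.1]{Li}. Hence,
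near $E_\Delta$, there are a section $\tau$ of $\cN_w$ with
$\tau(p)\ne0$ and a function $x$ that vanishes on $E_\Delta$ and is a
coordinate on $E_v$ at $p$. Every germ of a section of $\cN_w|_{E_v}$
at $p$ is then the restriction of $\varphi(x)\tau$ for a convergent
series $\varphi$.

Lemma~\ref{lem:lift} now gives a meromorphic section $s$ of $\cN_w$
restricting to $\sigma$. The exceptional part of its divisor is the
integral cycle $Z=\ord s-E_w^*$. It satisfies $Z_v=0$ and
$(Z,E_u)\le\delta_{uw}$ for all $u$. By \ref{F:pos}, it is effective on
the components of $\Gamma\setminus v$ other than $\Delta$. On $\Delta$,
the same fact gives $Z\ge-D$, where $D$ is the dual cycle of $w$ in the
graph $\Delta$. Number the curves of $\Delta$ from $1$ to $r$, ending
at $w$. Let $n_j$ be the absolute determinant of the first $j$ curves,
with $n_0=1$. The coefficients of $D$ are the numbers $n_{j-1}/n_r$. As
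all self-intersections are at most $-2$, the $n_j$ increase strictly,
so these coefficients are less than $1$. Since $Z$ is integral,
$Z\ge0$.

Thus $s$ is a holomorphic section of $\cN_w$ with no zero on $E_v$. By
\ref{F:miss}, it has no zero on the connected curve $E-E_w$. In
particular, it does not vanish identically on $E_w$. Its divisor is
therefore an end curve of $E_w$.
\end{proof}

\section{Counterexample for finite generation}\label{sec:example}

We prove Theorem~\ref{th:example}. We reglue the resolution of a
weighted homogeneous singularity by a volume preserving map that agrees
with the identity to high order. The high order keeps the bundles
$\cN_v$ trivial near $E-E_v$, but an end curve is lost.

\subsection{The singularity}

Let $X_0\subset\C^4$ be the Brieskorn complete intersection
\[
z_1^2+z_3^7+z_4^{43}=0,\qquad z_2^3+z_3^7+2z_4^{43}=0.
\]
The variables have weights $903,602,258,42$, and both equations have
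weight $1806$. The link is the integral homology sphere
$\Sigma(2,3,7,43)$. The minimal good resolution $\tX_0$ has a central
curve $E_0$ of self-intersection $-1$, which meets four curves
$E_1,\dots,E_4$ of self-intersections $-2,-3,-7,-43$. The curve $E_0$
is the orbit space of the $\C^*$-action, and the weight of a
homogeneous function is its order along $E_0$. The function $z_i$ cuts
out an end curve of $E_i$. The residue $2$-form $\omega$ has no zero on
$X_0\setminus\{o\}$, and its weight is $1805-2\cdot1806=-1807$.

Near a general point $p\in E_0$, choose coordinates $x,y$ centred at
$p$, of weights $0$ and $1$, such that
\[
z_4=y^{42},\qquad \omega=y^{-1808}\,dx\wedge dy,\qquad
z_3=\psi(x)\,y^{258}.
\]
The first equation defines $y$, and the second is arranged by changing
$x$. The function $\psi^7=z_3^7/z_4^{43}$ is not constant on $E_0$, so
$\psi'(0)\ne0$ for general $p$.

The vector field
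\[
\xi=y^{1507}\bigl(-300\,x^{-1}\partial_x+x^{-2}\,y\,\partial_y\bigr)
\]
satisfies $\iota_\xi\omega=d(x^{-1}y^{-300})$, so it preserves
$\omega$. It vanishes on $E_0$, so its time one flow $\Phi$ is defined
near the annulus $\{\varepsilon<|x|<2\varepsilon,\ y=0\}$, for small
$\varepsilon>0$. We have
\begin{equation}\label{eq:Phi}
\Phi^*x\equiv x,\qquad \Phi^*y/y\equiv1\pmod{y^{1507}}.
\end{equation}

Take an \emph{outer} neighbourhood of
$E\setminus\{|x|\le\varepsilon\}$ and an \emph{inner} neighbourhood of
the disc $\{|x|<2\varepsilon,\ y=0\}$, and glue the first to the second
by $\Phi$. The result is a germ $\tX$ of a smooth surface along $E$. By
\eqref{eq:Phi}, it has the same graph as $\tX_0$. By Grauert's theorem,
it is the minimal good resolution of a normal singularity $X$. The form
$\omega$ glues, so $X$ is Gorenstein.

\subsection{The filtration is finitely generated}

We verify Proposition~\ref{prop:fg}\ref{g:triv}. For $v=0$ it is clear,
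because the components of $\Gamma\setminus0$ are rational graphs.

For $v\ne0$, work near $E-E_v$ and put $Z=2E_0+\sum_{j\ne0,v}E_j$. By
adjunction, $-Z$ has the same degrees on $\Gamma\setminus v$ as the
canonical bundle. So $H^1(\cO(-Z))=0$ by the vanishing theorem
\cite[Theorem~3.2]{La}, and $H^1(\cO)\simeq H^1(\cO_Z)$. By the
exponential sequences, $\cN_v$ is trivial near $E-E_v$ if and only if
it is trivial on $Z$.

Since $H=0$, the bundle $\cN_v$ belongs to the integral divisor
$-E_v^*$. By \eqref{eq:Phi}, the regluing changes neither the scheme
$Z$ nor the restriction of this bundle to $Z$. On $\tX_0$, the
restriction is trivialized by $z_v$. Hence it is trivial on $\tX$ too.

\subsection{The End Curve Condition fails}

An end curve of $E_4$ would give a function $f$ on $\tX$ with
$\ord f=E_4^*$, and so with order $42$ along $E_0$. Write
$f=\sum_{k\ge42}\chi_k(x)y^k$ on the inner piece, where the $\chi_k$
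are holomorphic on the disc. Shrink the outer piece so that it is
invariant under the unit circle of $\C^*$, and let $f_k$ be the
component of weight $k$ of $f$ there. Near the annulus we have
$f_k=\varphi_k(x)y^k$ and
\[
\sum_k\varphi_ky^k=\Phi^*\sum_k\chi_ky^k
=\Bigl(1+\xi+\tfrac12\xi^2+\dotsb\Bigr)\sum_k\chi_ky^k .
\]
The operator $\xi$ raises the exponent of $y$ by $1507$. In particular
$\varphi_{42}=\chi_{42}$, so $f_{42}$ extends to a non-zero function of
weight $42$ on $X_0$. This is a constant multiple of $z_4$, and we may
assume that $\chi_{42}=1$. Comparing the coefficients of $y^{1549}$ now
gives
\[
\varphi_{1549}=\chi_{1549}+42\,x^{-2}.
\]
So $f_{1549}$ extends to a meromorphic function on $\tX_0$ with a pole
only along the orbit $x=0$.

The $2$-form $f_{1549}z_3\,\omega$ has weight $1549+258-1807=0$. Its
contraction with the vector field generating the $\C^*$-action
therefore descends to a meromorphic $1$-form on $E_0$. This form is
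holomorphic away from $p$, also at the four special orbits, since an
invariant holomorphic $1$-form on a disc descends holomorphically to a
cyclic quotient of the disc. Near $p$ it equals
$-\varphi_{1549}\psi\,dx$, whose residue is $-42\,\psi'(0)\ne0$. This
contradicts the residue theorem.

Hence $E_4$ has no end curve on the minimal good resolution, and $X$ is
not a splice quotient. \qed

\end{document}
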